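# Distributed Approximation of Vertex Cover on a Graph and Its Powers in Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Minimum Vertex Cover (MVC) in the CONGEST model, where the network is an $n$-vertex graph $G$ and the cover is sought for a power $G^r$. Bar-Yehuda, Censor-Hillel, Maus, Pai and Pemmaraju gave a $(1+\varepsilon)$-approximation for $G^2$ in $O(n/\varepsilon)$ rounds. Their algorithm depends on the cliques of $G^2$, and they pointed to a subquadratic algorithm for $G$ itself as a major open problem. We prove the following.

1. For every $r\ge1$, including $r=1$, a $(1+\varepsilon)$-approximation of MVC on $G^r$ can be computed deterministically in $O\big(n+\frac{n}{\varepsilon\log n}\big)$ rounds.
2. In the same time, any network can be partitioned into clusters with at most $\varepsilon n$ edges between them, so that some vertex of each cluster knows the subgraph induced by that cluster.
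3. Under the non-uniform Exponential Time Hypothesis, for $r\in\{1,2\}$ and a small constant $\varepsilon$, no deterministic algorithm achieves this approximation in $O(n^{1-\delta})$ rounds for any $\delta>0$, even with unbounded local computation.

## 1 Introduction

The CONGEST model limits communication but not local computation. NP-hardness therefore does not rule out a fast distributed approximation scheme for vertex cover, and with unbounded messages polylogarithmically many rounds suffice [GKM17]. With messages of $O(\log n)$ bits, the difficulty is to bring enough of the graph to one place.

Bar-Yehuda et al. [BCM+20] overcame this difficulty for the square $G^2$ of the network. Each neighborhood of $G$ is a clique of $G^2$, so large neighborhoods can be put into the cover at little loss. Only $O(n/\varepsilon)$ relevant edges remain, and a leader collects them. This gives their main theorem, a deterministic $(1+\varepsilon)$-approximation for $G^2$-MVC in $O(n/\varepsilon)$ rounds.

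A general graph need not contain such cliques. To our knowledge, the best previous worst-case bound for any fixed factor below $2$ on $G$ comes from collecting the whole graph. This takes $O(n^2)$ rounds, or $O(n^2/\log n)$ if the adjacency matrix is packed into messages. We show that the cliques are not needed, and we also improve the bound for $G^2$.

### 1.1 Our contributions

Our main result (Theorem 1) is a deterministic $(1+\varepsilon)$-approximation for $G^r$-MVC whose round complexity does not depend on $r$.

| Problem | Previous bound | Theorem 1 |
|---|---|---|
| $G$-MVC, fixed $\varepsilon<1$ | $O(n^2/\log n)$ | $O(n)$ |
| $G^2$-MVC, any $\varepsilon\le 1$ | $O(n/\varepsilon)$ [BCM+20] | $O\big(n+\frac{n}{\varepsilon\log n}\big)$ |

For $G^2$ this saves a factor of $\Theta(\min\{1/\varepsilon,\log n\})$. For $G$ it answers the open question in [BCM+20, Section 5.5]. There, an $o(n^2)$-round algorithm for $G$ is derived from a hypothetical $o(\sqrt n/\varepsilon)$-round algorithm for $G^2$. We obtain linear time without a hypothesis.

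**Learning almost all of a graph.** The algorithm rests on a clustering theorem (Theorem 2). After setting aside at most $\varepsilon$ times as many edges as there are vertices in a minimum cover, each remaining part of the network can be learned by one vertex. This also gives additive approximations for independent set and dominating set on $G^r$ (Corollary 4).

**Lower bounds.** Exact MVC requires $\tilde\Omega(n^2)$ rounds on $G$ [CKP17] and on $G^2$ [BCM+20]. Hence no bound $O(n/\varepsilon^{1-\delta})$ can hold for all $\varepsilon$. For small constant $\varepsilon$, we show that the exponent of $n$ is optimal for deterministic algorithms under the non-uniform Exponential Time Hypothesis (Theorem 11).

Our results concern unweighted problems. Like the main algorithm of [BCM+20], ours uses unbounded local computation. It uses considerably more of it, since it finds a coding function by exhaustive search.

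### 1.2 Technical Challenges

**(i) Dense parts.** A cluster can have $\Theta(n^2)$ edges, which must reach its leader over many routes at once. We show that in a graph without sparse cuts, the description length of a vertex's neighborhood is controlled by its connectivity to a suitable leader. Removing sparse cuts recursively usually loses a logarithmic factor. We avoid this by lowering the sparsity threshold as the parts shrink.

**(ii) Finding the cuts.** In $O(n)$ rounds we can broadcast only $O(n)$ edges, so we need a cut sparsifier of linear size. We build one over a hierarchy of edge-disjoint trees. Deep levels have high bandwidth and can exchange accurate sparsifiers quickly. Both the errors and the running times then form geometric series.

**(iii) Using routes that nobody knows.** A sparsifier certifies that enough bandwidth exists, but does not provide the routes. Instead of routing, every vertex repeatedly sends hashes of everything it has seen. A high-moment argument gives one fixed hash function that leaves the leader at most $2^{O(n\log n)}$ candidates on every admissible input. Another $O(n)$ rounds identify the right one.

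### 1.3 Further Related Work

Fast better-than-2 approximations in CONGEST are known for bipartite graphs [FK20] and for graphs of bounded arboricity [FFK21]. The parameterized algorithms of [BKS19] are fast when the optimum is small. Closest in outline to our algorithm are those of Chang and Su [CS22] and Chang [Cha23]. They decompose a minor-free network into well-connected clusters and solve each cluster at one vertex. Their efficiency depends on excluding a minor.

We use several known ideas. Recursion on a largest sparse cut is standard in expander decomposition [KVV04, ST11]. Our hierarchy combines the peeling of spanning forests [NI92] with the recursive deletion of shortest paths, as in [AFGN18]. On it we apply the merge-and-reduce method from streaming to the sparsifiers of [BSS12]. Koutis and Xu [KX16] give a randomized distributed sparsifier with $n\operatorname{polylog}n$ edges.

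Analyzing a random network code through the set of vertices that can distinguish two inputs goes back to [ACLY00]; see also [ADT11]. Letting a receiver choose a hash function that separates its candidates is an idea from [Orl90]. Our addition is a list-size bound that holds for all admissible inputs and topologies simultaneously. For randomized broadcast in networks of high global edge connectivity, see [CCD+24].

Blin et al. [BCF+26] derive conditional CONGEST lower bounds by simulation, under a restriction on local computation. Our simulation uses lookup tables and a non-uniform hypothesis instead.

### 1.4 Outline

- Section 2 fixes notation and states the known tools that we use.
- Section 3 gives the approximation algorithm, assuming two subroutines.
- Section 4 constructs the first subroutine, a cut sparsifier.
- Section 5 constructs the second, which gathers data at a leader.
- Section 6 proves the conditional lower bound.

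## 2 Problems & Notation

The network $G=(V,E)$ is simple and connected, with $n\ge2$ vertices that have distinct $O(\log n)$-bit identifiers. A *word* is $B=\lceil\log_2n\rceil$ bits. In each synchronous round a vertex may send $O(1)$ words to each neighbor.

The graph $G^r$ joins distinct vertices whose distance in $G$ is at most $r$. We write $\tau(J)$ for the minimum size of a vertex cover of a graph $J$. A $(1+\varepsilon)$-approximation for $G^r$-MVC is a vertex cover of $G^r$ of size at most $(1+\varepsilon)\tau(G^r)$. Each vertex must learn whether it is in the cover.

**Notation.** For a graph $J$ with nonnegative edge weights, $\partial_J(Y)$ is the total weight of the edges with exactly one end in $Y$. Unweighted edges have weight $1$. This function is submodular:
$$\partial_J(Y\cup Z)+\partial_J(Y\cap Z)\le\partial_J(Y)+\partial_J(Z).$$
For numbers $b_v$ we put $b(Y)=\sum_{v\in Y}b_v$. A set $Y$ *splits* another set if it contains some but not all of its elements.

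Our subroutines run on a *piece*: a connected induced subgraph $F=G[X]$ with $s=|X|\ge2$ vertices. They use only the edges of $F$, and the word size remains $B$. Information is *public* if every vertex of the piece knows it. Ties are broken by a fixed rule, so anything computed from public information is public.

**Known tools.** In a connected graph of unknown diameter $D$, the vertices can elect a root, build a BFS tree from it and detect termination in $O(D+1)$ rounds [Pel90]. On a rooted tree of height $d$, any $M$ items of $O(1)$ words can be broadcast in $O(M+d)$ rounds [Pel00]. Thus we may assume that $n$ is known. After $O(s)$ rounds, we may also assume that the vertices of a piece have public names $0,\dots,s-1$.

We use the following consequence of the theorem of Batson, Spielman and Srivastava.

**Fact ([BSS12]).** *For every weighted graph $J$ on $t$ vertices and every $0<\delta\le1$, there is a weighted graph $J'$ on the same vertices, with $O(t/\delta^2)$ edges, such that $\partial_J\le\partial_{J'}\le(1+\delta)\partial_J$.*

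## 3 Distributed $G^r$-Minimum Vertex Cover (Algorithms)

### 3.1 CONGEST: $(1+\varepsilon)$-Approximation for $G^r$-MVC

**Theorem 1.** *For every integer $r\ge1$ and every $\varepsilon>0$, a $(1+\varepsilon)$-approximation for $G^r$-MVC can be computed deterministically on the network $G$ in $O\big(n+\frac{n}{\varepsilon\log n}\big)$ CONGEST rounds. The hidden constant is absolute.*

We derive this from the following theorem, which is proved in Section 3.2.

**Theorem 2 (Clustering).** *For every $\varepsilon>0$, a deterministic CONGEST algorithm partitions $V$ into clusters in $O\big(n+\frac{n}{\varepsilon\log n}\big)$ rounds, such that:*

1. *at most $\varepsilon\,\tau(G)$ edges join different clusters;*
2. *each cluster $W$ has a leader in $W$ that knows $G[W]$, and each vertex knows its leader.*

**Algorithm.**

**Phase I.** Compute the clustering of Theorem 2. Let $Z$ contain the endpoint with the smaller identifier of each edge between clusters. Let $A$ be the set of vertices within distance $\lfloor r/2\rfloor$ of $Z$ in $G$. Compute $A$ by BFS and broadcast it.

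**Phase II.** The leader of each cluster $W$ computes a maximum independent set $I_W$ of $(G[W])^r-A$ and broadcasts it. With $I=\bigcup_WI_W$, the output is $S=V\setminus I$.

**Lemma 3 (Independent Subproblems).** *The graph $G^r-A$ is the disjoint union of the graphs $(G[W])^r-A$ over all clusters $W$.*

*Proof.* Every edge of $(G[W])^r$ is an edge of $G^r$. Conversely, consider a path in $G$ of length at most $r$ between two vertices outside $A$. Every vertex on it is within distance $\lfloor r/2\rfloor$ of one of its ends, so the path avoids $Z$. It therefore uses no edge between clusters and lies in a single $G[W]$. ∎

*Proof of Theorem 1.*

**Correctness.** By Lemma 3, $I$ is a maximum independent set of $G^r-A$. In particular, $S$ is a vertex cover of $G^r$.

**Runtime.** After the clustering, we perform one BFS and broadcast $O(n)$ identifiers. This takes $O(n)$ rounds.

**Approximation Factor.** A ball of radius $\lfloor r/2\rfloor$ in $G$ is a clique of $G^r$. An independent set of $G^r$ thus has at most $|Z|$ vertices in $A$, and so $|I|\ge n-\tau(G^r)-|Z|$. Since $G$ is a subgraph of $G^r$,
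$$|S|\le\tau(G^r)+|Z|\le\tau(G^r)+\varepsilon\,\tau(G)\le(1+\varepsilon)\tau(G^r).\qquad∎$$

**Corollary 4.** *Within the time bound of Theorem 1, one can compute an independent set and a dominating set of $G^r$ whose sizes are within an additive $\varepsilon\,\tau(G)\le\varepsilon n$ of optimal.*

*Proof.* The set $I$ above is the required independent set. For domination, call a vertex *far* if its distance from $Z$ exceeds $r$. Compute the set of far vertices by BFS and broadcast it. Each leader chooses a smallest subset of its cluster $W$ that dominates the far vertices of $W$ in $(G[W])^r$. Together with $Z$, these sets dominate $G^r$.

Every path of length at most $r$ from a far vertex stays in its cluster. Hence the intersection of an optimal dominating set with $W$ is a feasible choice for the leader of $W$. The output therefore exceeds the optimum by at most $|Z|$. ∎

### 3.2 CONGEST: Computing and Learning the Clusters

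We use two deterministic subroutines, constructed in Sections 4 and 5. Both run on a piece $F=G[X]$ with $s$ vertices.

**Theorem 5 (Sparsifier).** *There is an absolute integer constant $c$ such that, in $O(s)$ rounds, one can make public a weighted graph $H$ on $X$ with $O(s)$ edges and $\partial_F\le\partial_H\le c\,\partial_F$.*

**Theorem 6 (Gathering).** *Suppose that a leader $\ell\in X$ and integers $R\ge1$ and $b_v\ge0$ for $v\in X$ are public, and that these integers are at most $n^{O(1)}$. Each vertex $v$ holds a string of $b_v$ words. If*
$$b(Y)\le R\,\partial_F(Y)\quad\text{for all }Y\subseteq X\setminus\{\ell\},\tag{1}$$
*then $\ell$ can learn all the strings in $O(s+R)$ rounds.*

With these we either find a balanced sparse cut or learn most of the piece.

**Lemma 7 (Split or Learn).** *Let a vertex cover $C$ of $F$ and a number $\phi\ge n^{-O(1)}$ be public. In $O\big(s+\frac{s}{\phi B}\big)$ rounds one can compute a public set $U\subseteq X$ with $|U|\le3s/4$ and $\partial_F(U)\le\phi|C|$. If $|U|<s/4$, then in addition a publicly known vertex of $W=X\setminus U$ learns $F[W]$.*

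*Proof.* Compute $H$ by Theorem 5. Let $U$ be a largest set satisfying
$$|U|\le3s/4\qquad\text{and}\qquad\partial_H(U)\le\phi|U\cap C|.$$
The empty set qualifies, so $U$ exists. Clearly $\partial_F(U)\le\phi|C|$. If $|U|\ge s/4$ we are done, so assume $|U|<s/4$. Then
$$\phi\,|Y\cap W\cap C|\le\partial_H(Y)\quad\text{for all }Y\subseteq X\text{ with }|Y|\le s/2.\tag{2}$$
Indeed, a set $Y$ violating (2) meets $W$, so $|U|<|U\cup Y|\le3s/4$. It also gives
$$\partial_H(U\cup Y)\le\partial_H(U)+\partial_H(Y)\le\phi|(U\cup Y)\cap C|,$$
contrary to the choice of $U$.

For $v\in W$ define
$$f(v)=\min\{\partial_H(Y):v\in Y\subseteq X,\ |Y|\le s/2\},$$
and let $Y_v$ attain the minimum. These values and sets are public, and $1\le f(v)\le cs$. The leader $\ell$ is a vertex of $W$ that maximizes $f$.

**The strings.** Each $v\in W$ writes down:

- one bit for each vertex of $Y_v\cap W\cap C$, saying whether it is adjacent to $v$;
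- the names of its neighbors in $X\setminus Y_v$.

The first part has at most $f(v)/\phi$ bits, by (2). The second has at most $\partial_F(Y_v)\le f(v)$ names. After padding the first part with zeros and the second with the name of $v$, the string has
$$b_v=\Big\lceil\frac{f(v)}{\phi B}\Big\rceil+\lfloor f(v)\rfloor\le\Big(2+\frac1{\phi B}\Big)f(v)$$
words. Put $b_v=0$ for $v\in U$. Every edge of $F[W]$ has an end in $C$ and is recorded in the string of its other end. Thus the strings determine $F[W]$.

**The cut condition.** Let $Y\subseteq X\setminus\{\ell\}$ and $v\in Y\cap W$. If $|Y|\le s/2$, then $f(v)\le\partial_H(Y)$ by definition. Otherwise $X\setminus Y$ contains $\ell$ and has at most $s/2$ vertices, so
$$f(v)\le f(\ell)\le\partial_H(X\setminus Y)=\partial_H(Y).$$
Summing over $v$ gives
$$b(Y)\le cs\Big(2+\frac1{\phi B}\Big)\partial_F(Y).$$
Theorem 6 now delivers the strings to $\ell$ in the stated time. ∎

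*Proof of Theorem 2.* We may assume $1/(2n)\le\varepsilon\le1$, since $\varepsilon=1/(2n)$ already permits no edge between clusters. Compute a maximal matching in $O(n)$ rounds by letting the vertices take turns to pick an unmatched neighbor. Broadcast the set $C$ of matched vertices. It is a vertex cover, and $|C|\le2\tau(G)$.

We proceed in generations $i=0,1,\dots$, starting with the single piece $G$. Each piece $G[X]$ of generation $i$ applies Lemma 7 with the cover $C\cap X$ and with
$$\phi_i=\frac{\varepsilon}{16}\Big(\frac34\Big)^{i/2}.$$
Let $U$ be the resulting set.

- If $|U|\ge|X|/4$, the components of $G[U]$ and of $G[X\setminus U]$ pass to the next generation.
- Otherwise $X\setminus U$ becomes a cluster, with the leader given by the lemma, and the components of $G[U]$ pass to the next generation.

A component with a single vertex becomes a cluster at once.

**Correctness.** The pieces of generation $i$ are disjoint and have at most $s_i=(3/4)^in$ vertices each. So there are $O(\log n)$ generations, and $\phi_i\ge\varepsilon/(16\sqrt n)$ in each of them, as Lemma 7 requires. Every cluster is known to its leader. Generation $i$ cuts at most $\phi_i|C|$ edges. Since $\sum_{i\ge0}(3/4)^{i/2}<8$, the total is at most $\varepsilon|C|/2\le\varepsilon\,\tau(G)$.

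**Runtime.** The pieces of one generation work in parallel. Including the identification of components, generation $i$ takes
$$O\Big(s_i+\frac{s_i}{\phi_iB}\Big)=O\Big(\big(\tfrac34\big)^in+\big(\tfrac34\big)^{i/2}\frac{n}{\varepsilon B}\Big)$$
rounds. All vertices know this bound and can start the next generation together. The sum over $i$ is $O\big(n+\frac n{\varepsilon B}\big)$. ∎

## 4 Distributed Cut Sparsification

This section proves Theorem 5. The hierarchy that we build is used again in Section 5.

### 4.1 A Hierarchy of Edge-Disjoint Trees

The hierarchy is a rooted tree. We call its elements *nodes*, to distinguish them from the vertices of the network. Each node $x$ carries a connected subgraph $F_x$ of $F$ with vertex set $V_x$. The root has depth $1$ and carries $F$. For a node $x$, define:

- $T_x$, a BFS tree of $F_x$;
- $P_x$, the vertex set of a longest root-to-leaf path of $T_x$;
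- $E_x$, the edges of $T_x$ together with all edges of $F_x$ that have an end in $P_x$.

The children of $x$ carry the components, including single vertices, of the graph obtained from $F_x$ by deleting $E_x$ and $P_x$. A node counts as its own ancestor and descendant. Nodes of equal depth have disjoint vertex sets.

**Lemma 8 (Hierarchy).** *The following hold.*

1. *The sets $P_x$ partition $X$, and the sets $E_x$ partition $E(F)$. In particular, the trees $T_x$ are edge-disjoint.*
2. *If $Y$ splits $V_x$, then the tree of every ancestor of $x$ has an edge leaving $Y$.*
3. *Each edge can be assigned one of its ends as its owner, so that every vertex owns at most four edges of each $E_x$.*
4. *In $O(s)$ rounds the hierarchy can be built, and its shape and all sets $P_x$ and $V_x$ made public. For each incident edge, a vertex then knows its node, its owner and its role in that node's tree.*

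*Proof.* (1) Each vertex of $F_x$ lies in $P_x$ or in exactly one child. Each edge of $F_x$ lies in $E_x$ or in exactly one child. The recursion ends because $P_x\ne\emptyset$.

(2) Each of these trees is connected and contains $V_x$.

(3) An edge of $T_x$ is owned by its end farther from the root. The path on $P_x$ is a shortest path of $F_x$, so it has no chords. Every other edge of $E_x$ thus has exactly one end outside $P_x$, and that end owns it. A vertex has at most three neighbors on a shortest path, which gives the bound.

(4) The diameter of $F_x$ is at most $2|P_x|$. In $O(|P_x|)$ rounds its vertices can therefore build $T_x$, mark $P_x$, and agree on a starting round for the children. The children work in parallel. By (1), the total time along any branch is $O(s)$.

Name each node $x$ by the root of $T_x$, which lies in $P_x$. Every $v\in P_x$ now broadcasts its own name and the names of $x$ and of the parent of $x$. This takes $O(s)$ rounds. It also determines $V_x$, which is the union of the sets $P_y$ over the descendants $y$ of $x$. ∎

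### 4.2 CONGEST: A Linear-Size Sparsifier in Linear Time

*Proof of Theorem 5.* Build the hierarchy. Since its trees are edge-disjoint, broadcasts on different trees can run simultaneously.

**Phase I.** For every node $y$, say of depth $i$, the owners broadcast the edges of $E_y$ on the tree of the ancestor of $y$ at depth $\lceil i/2\rceil$. Each edge is labeled with $y$. A tree of depth $j$ serves only the depths $2j-1$ and $2j$, so it carries at most $8s$ edges. The phase takes $O(s)$ rounds. Afterwards:

$(*)$ If $x$ has depth $k$, all vertices of $V_x$ know $E_y$ for every descendant $y$ of $x$ of depth less than $2k$.

This holds because $E_y$ was broadcast on the tree of an ancestor of $x$.

**Phase II.** Process the powers of two $k\le s$ in decreasing order. Put
$$c_k=\prod_{j\ge0}\big(1+2(2^jk)^{-1/4}\big).$$
This product converges, and we set $c=\lceil c_1\rceil$. Step $k$ establishes the following invariant. For every node $x$ of depth $k$, all vertices of $V_x$ know the same weighted graph $H_x$ on $V_x$. It has $O(|V_x|\sqrt k)$ edges, its weights are multiples of $n^{-3}$, and
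$$\partial_{F_x}\le\partial_{H_x}\le c_k\,\partial_{F_x}.\tag{3}$$
By (3), no weight exceeds $cn^2$, so a weighted edge fits in $O(1)$ words.

**Communication in step $k$.** For each node $y$ of depth $2k$, we make $H_y$ known throughout $V_x$, where $x$ is the ancestor of $y$ at depth $k$. In the first step $2k>s$, and there is no such $y$.

Divide the edges of $H_y$ among the vertices of $V_y$, giving each vertex $q=O(\sqrt k)$ slots, some possibly empty. Over all $y$ there are at most $sq$ slots.

Call a node $w$ *short* if $|P_w|\le2s/k$. By Lemma 8(1), fewer than $k/2$ nodes are not short. So each $y$ has at least $k/2$ short ancestors of depth at most $k$.

Assign each slot to one of these ancestors, with at most $\lceil2sq/k\rceil$ slots per node. A greedy assignment succeeds, because filling $k/2$ nodes would already take $sq$ slots. The assignment depends only on public information. Broadcast the content of each slot on the tree of its assigned node, which contains $V_x$. This takes
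$$O(sq/k+s/k)=O(s/\sqrt k)$$
rounds.

**Computation in step $k$.** Let $x$ have depth $k$. The edges of $F_x$ are partitioned into

- the sets $E_y$, for the descendants $y$ of depth less than $2k$, and
- the sets $E(F_y)$, for the descendants $y$ of depth $2k$.

Replace each such $F_y$ by $H_y$, and call the resulting graph $J_x$. By $(*)$ and the communication above, all vertices of $V_x$ know $J_x$. By the invariant, $\partial_{F_x}\le\partial_{J_x}\le c_{2k}\partial_{F_x}$.

Apply the Fact to $J_x$ with $\delta=k^{-1/4}$, and round the weights up to multiples of $n^{-3}$. Rounding adds at most $1/n\le\delta$ to a cut. Every nontrivial cut of $J_x$ has weight at least $1$, since $F_x$ is connected. Each cut therefore grows by a factor of at most $1+2\delta$ in total, and (3) holds. So a suitable $H_x$ exists, and all vertices of $V_x$ find the same one by a finite search.

**Runtime.** The bounds $O(s/\sqrt k)$ sum to $O(s)$ over the powers of two. After step $1$, the graph of the root is the required $H$. ∎

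## 5 Distributed Gathering at a Leader

This section proves Theorem 6. Fix $F$, $\ell$, $R$ and the numbers $b_v$ as in its statement.

The leader does not know the topology, so it must decode the topology together with the data. Phase I selects a subgraph that is cheap to describe and retains the capacity towards $\ell$. Phase II narrows the possibilities to a short list. Phase III identifies the correct entry.

### 5.1 Phase I: A Subgraph with a Short Description

Compute the hierarchy and the sparsifier $H$. Call a node $x$ of depth $k$ *remote* if there is a set $Z$ with
$$V_x\subseteq Z\subseteq X\setminus\{\ell\}\qquad\text{and}\qquad\partial_H(Z)<k-1.$$
Which nodes are remote is public, and the root is not remote.

Let $K$ be the graph on $X$ formed by the sets $E_x$ of all nodes that are not remote. Let $k_v$ be the largest depth of a non-remote node $x$ with $v\in V_x$. The numbers $k_v\le s$ are public. Each vertex $v$ knows its incident edges in $K$ and owns at most $4k_v$ of them.

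**Lemma 9 (Cuts towards the Leader).** *Let $Y\subseteq X\setminus\{\ell\}$.*

1. *Every $v\in Y$ satisfies $k_v\le(c+1)\partial_F(Y)$.*
2. *There is a set $Y'$ with $Y\subseteq Y'\subseteq X\setminus\{\ell\}$ and $\partial_F(Y')\le\partial_K(Y)$.*

*Proof.* (1) Let $x$ be the non-remote node of depth $k_v$ that contains $v$. If $Y$ splits $V_x$, then $\partial_F(Y)\ge k_v$ by Lemma 8. Otherwise $V_x\subseteq Y$, and since $x$ is not remote,
$$k_v-1\le\partial_H(Y)\le c\,\partial_F(Y).$$
As $F$ is connected, $\partial_F(Y)\ge1$, and the claim follows.

(2) Let $Y'$ minimize $\partial_K$ among the sets that contain $Y$ and avoid $\ell$. It suffices to show that every edge of $F$ leaving $Y'$ is in $K$.

Suppose that such an edge lies in $E_y$ for a remote node $y$. Let $x$ be the remote ancestor of $y$ of smallest depth $k$, and let $Z$ witness that $x$ is remote. Both ends of the edge lie in $V_x\subseteq Z$, so $Y'\cap Z$ splits $V_x$. The trees of the $k-1$ proper ancestors of $x$ are contained in $K$. By Lemma 8,
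$$\partial_K(Y'\cap Z)\ge k-1>\partial_H(Z)\ge\partial_K(Z).$$
Submodularity now gives $\partial_K(Y'\cup Z)<\partial_K(Y')$, contrary to the choice of $Y'$. ∎

Put $a_v=4k_v+b_v$ and $R'=R+4(c+1)s$. An *instance* is a tuple $z=(z_v)_{v\in X}$ in which $z_v$ is a string of $a_v$ words. It defines a simple graph $K(z)$ on $X$ by joining each $v$ to every other vertex named in the first $4k_v$ words of $z_v$. The instance is *valid* if
$$a(Y)\le R'\,\partial_{K(z)}(Y)\quad\text{for all }Y\subseteq X\setminus\{\ell\}.\tag{4}$$

In the *true instance*, $z_v$ first lists the other ends of the edges of $K$ that $v$ owns, padded with the name of $v$. The string held by $v$ follows. The graph of this instance is $K$. The instance is valid: with $Y'$ from Lemma 9(2), condition (1) and Lemma 9(1) give
$$a(Y)\le a(Y')\le R'\,\partial_F(Y')\le R'\,\partial_K(Y).$$

### 5.2 Phase II: Hashing the Views

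For any instance $z$, we define an execution of $L=R'+s$ rounds on the graph $K(z)$.

The *view* of a vertex $u$ at time $0$ consists of its name, the string $z_u$, and its set of neighbors in $K(z)$. In round $t$, it sends each neighbor $v$ the word
$$h\big(t,\ v,\ \text{view of }u\text{ at time }t-1\big).$$
Its view at time $t$ is its previous view followed by the words just received, labeled by their senders. Here $h$ is a function from a finite public domain to $\{0,1\}^B$. Put
$$p=1+B\,a(X)\qquad\text{and}\qquad Q=\big(p(L+2)\big)^s.$$
There are $2^{p-1}$ instances. Since $p,L\le n^{O(1)}$, we have $\log Q=O(sB)$.

**Lemma 10 (Short Lists).** *There is a function $h$ such that, for every valid instance, fewer than $2Q$ valid instances give $\ell$ the same view at time $L$.*

*Proof.* Choose all values of $h$ independently and uniformly. Fix a valid instance $z^0$. Say that a valid instance *collides* if it gives $\ell$ the same view at time $L$ as $z^0$ does. Let $N$ be the number of colliding instances, including $z^0$.

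**Claim.** *Let $1\le j\le p$, and fix valid instances $z^1,\dots,z^{j-1}$, not necessarily distinct. Conditioned on any outcome of the executions of $z^0,\dots,z^{j-1}$, the expectation of $N$ is at most $Q$.*

*Proof of the claim.* The conditioning fixes $h$ at the arguments used in these $j$ executions. All other values remain independent and uniform.

In the execution of a valid instance $z$, call $v$ *new at time $t$* if its view differs from its view at time $t$ in each of the $j$ fixed executions. A view contains all earlier views of the same vertex, so a new vertex stays new.

The *pattern* of $z$ records two numbers for each vertex $v$:

- the first time $t_v$ at which $v$ is new, with $t_v=L+1$ if there is none;
- the least $i_v\in\{0,\dots,j-1\}$ such that $v$ has the same view under $z$ and $z^{i_v}$ at all times before $t_v$.

The index $i_v$ exists because agreement at time $t_v-1$ implies agreement at all earlier times. There are at most $Q$ patterns. If $z$ collides, then $t_\ell=L+1$. It therefore suffices to fix a pattern with $t_\ell=L+1$ and to show that the expected number of valid instances with this pattern is at most $1$.

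The pattern determines the sets $Y_t=\{v:t_v\le t\}$, which satisfy
$$Y_0\subseteq Y_1\subseteq\dots\subseteq Y_L\subseteq X\setminus\{\ell\}.$$
An instance with this pattern has $z_v=z_v^{i_v}$ for all $v\notin Y_0$. This leaves at most $2^{Ba(Y_0)}$ candidates.

Fix a valid candidate $z$ and reveal its execution round by round. The chain above grows at most $s$ times, so $Y_{t-1}=Y_t$ in at least $L-s=R'$ rounds $t$. Consider such a round, and suppose that the execution agrees with the pattern through time $t-1$.

Let $uv$ be an edge of $K(z)$ with $u\in Y_t$ and $v\notin Y_t$. The vertex $u$ is new at time $t-1$. Hence the argument of $h$ that it uses for $v$ occurs in none of the fixed executions. This argument includes $t$, $u$ and $v$, so it also occurs nowhere else in the execution of $z$. The words sent out of $Y_t$ in this round are thus independent and uniform, given everything revealed so far.

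For the pattern to hold, the word from $u$ to $v$ must equal the word that $v$ received from $u$ in round $t$ under $z^{i_v}$. If there was no such word, the pattern fails. So the execution continues to agree with the pattern with conditional probability at most
$$2^{-B\,\partial_{K(z)}(Y_t)}\le2^{-Ba(Y_t)/R'}\le2^{-Ba(Y_0)/R'},$$
where we used (4). Multiplying over $R'$ such rounds, $z$ has the pattern with probability at most $2^{-Ba(Y_0)}$. Summing over the candidates proves the claim. ∎

Expand $N^{j-1}$ as the sum, over all tuples $(z^1,\dots,z^{j-1})$ of valid instances, of the indicator that all of them collide. Each indicator is determined by the executions of $z^0,\dots,z^{j-1}$. The claim therefore yields
$$\mathbb E[N^j]\le Q\,\mathbb E[N^{j-1}]\qquad(1\le j\le p).$$
Hence $\mathbb E[N^p]\le Q^p$, and Markov's inequality gives $\Pr[N\ge2Q]\le2^{-p}$. There are at most $2^{p-1}$ choices of $z^0$. By a union bound, $h$ works for all of them with probability at least $1/2$. ∎

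### 5.3 Phase III: Identifying the True Instance

*Proof of Theorem 6.* Run Phase I. The property in Lemma 10 depends only on public parameters. All vertices can therefore find the lexicographically first suitable $h$ without communication. They run the execution of the true instance on $K$.

The leader then simulates all valid instances and lists those that produce its actual view. The list contains the true instance and has fewer than $2Q$ entries.

Regard the $p-1$ bits of an instance $z$ as the coefficients of a polynomial $\pi_z$ over $\mathbb F_2$. Let $m$ be the least integer with $2^m>2Q^2p$, so that $m=O(sB)$. Fix a public representation of $\mathbb F_{2^m}$ as $m$-bit vectors.

The list contains fewer than $2Q^2$ pairs, and the two polynomials of a pair agree at fewer than $p$ points of this field. So there is a point $\xi$ at which all listed polynomials take different values. The leader chooses such a point and broadcasts it.

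Each vertex $v$ computes the sum of the terms of $\pi_z(\xi)$ that belong to its own bits $z_v$. These sums are added along a BFS tree of $F$ rooted at $\ell$.

**Correctness.** The leader obtains $\pi_z(\xi)$ for the true instance $z$. By the choice of $\xi$, this identifies $z$, which contains all the strings.

**Runtime.** Phase I takes $O(s)$ rounds, and Phase II takes $L=O(s+R)$ rounds. A field element has $O(s)$ words. Addition is bitwise XOR and can be pipelined word by word. Thus Phase III takes $O(s)$ rounds. ∎

## 6 Distributed $G^r$-Minimum Vertex Cover (Lower Bounds)

A vertex of bounded degree receives little information in few rounds. Its behavior can then be stored in a table of subexponential size, however expensive that behavior is to compute. This gives a conditional lower bound.

**Theorem 11.** *There are constants $\varepsilon_0>0$ and $\Delta_0$ with the following property. Let $r\in\{1,2\}$ and $0<\delta<1$. Suppose that a deterministic CONGEST algorithm computes a $(1+\varepsilon_0)$-approximation for $G^r$-MVC in $O(n^{1-\delta})$ rounds on all networks of maximum degree at most $\Delta_0$. Then 3SAT with $N$ clauses has circuits of size $2^{o(N)}$.*

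By the sparsification lemma [IPZ01], such circuits would refute the non-uniform Exponential Time Hypothesis.

*Proof.* We use the quasilinear-size PCP of Dinur [Din07], followed by the linear-size reductions of Papadimitriou and Yannakakis [PY91]. Together they give constants $d$ and $\gamma>0$ and the following polynomial-time reduction. A formula with $N$ clauses is mapped to an integer $t$ and a graph $J$ with $N\operatorname{polylog}N$ vertices and maximum degree at most $d$. If the formula is satisfiable, then $\tau(J)\le t$. Otherwise $\tau(J)>(1+\gamma)t$.

Put $\varepsilon_0=\gamma/(2d+1)$ and $\Delta_0=\max\{d,3\}$.

**The network.** For $r=1$, take $G=J$ and $M=0$.

For $r=2$, use the dangling path gadget of [BCM+20]. Replace each edge $uv$ of $J$ by a new three-vertex path whose first vertex is adjacent to $u$ and $v$. Call the result $G$, and put $M=2|E(J)|$. In $G^2$ the original vertices induce $J$, and each gadget is a triangle. The first two vertices of all gadgets cover every edge that meets a gadget.

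In both cases $\tau(G^r)=\tau(J)+M$ and $M\le2d\,\tau(J)$.

Run the algorithm on each component of $G$, and let $S$ be the union of the outputs. Then
$$\tau(J)\le|S|-M\le\tau(J)+\varepsilon_0\big(\tau(J)+M\big)\le(1+\gamma)\tau(J).$$
So the formula is satisfiable exactly when $|S|-M\le(1+\gamma)t$.

**The simulation.** The graph $G$ has $n=N\operatorname{polylog}N$ vertices. Each action of a vertex is determined by the size of its component, the round number, its own and its neighbors' identifiers, and the messages it has received. These comprise $O(n^{1-\delta}\log n)$ bits.

A table of size $2^{O(n^{1-\delta}\log n)}=2^{o(N)}$, independent of the formula, therefore specifies all actions. The simulation needs polynomially many lookups in this table. Hardwiring the table gives the required circuit. ∎
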